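\documentclass[a4paper,oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\underline{\mathbf{1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A short proof that all binary sequences can be embedded\\ into site percolation on $\Z^d$, $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider site percolation on $\Z^d$, $d\geq 3$, at a density for which both the $0$s and the $1$s are supercritical. Hil\'ario, de Lima, Nolin and Sidoravicius showed that, almost surely, every binary sequence with sufficiently long runs can be read along a self-avoiding path. Nolin, Tassion and Teixeira later removed the condition on the runs. We give a short proof of the stronger statement. It consists of a breadth-first search and a union bound, which reduce the problem to a classical estimate on the size of a finite cluster of $1$s. We include a brief derivation of that estimate from the Grimmett--Marstrand theorem.
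\end{abstract}

\section{Introduction}

\noindent{\bf 1.1. Statement of the result.}
Let $d\geq 3$. Under $\PP_p$, the digits $(\omega_v)_{v\in\Z^d}$ are independent, equal to $1$ with probability $p$ and to $0$ otherwise. We write $p_c(d)$ for the critical density of this model; it satisfies $p_c(d)<1/2$ by \cite{CR}.

Put $\Xi:=\{0,1\}^{\mathbb N}$, with $\mathbb N=\{1,2,\dots\}$. An \emph{embedding} of $\xi\in\Xi$ in $\omega$ is a self-avoiding nearest-neighbor path $v_0,v_1,v_2,\dots$ with $\omega_{v_i}=\xi_i$ for every $i\geq1$. Let $S_\infty=S_\infty(\omega)$ be the set of sequences that have an embedding. Benjamini and Kesten \cite{BK} showed that $S_\infty=\Xi$ almost surely when $p=1/2$ and $d\geq10$, and asked about lower dimensions.

Let $\Xi_M$ be the set of \emph{$M$-stretched} sequences, those in which every maximal run of equal digits after the first has length at least $M$. The following is the main theorem of Hil\'ario, de Lima, Nolin and Sidoravicius.

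\begin{theorem}[\cite{HLNS}]\label{thm:stretched}
For $d\geq3$ and $p\in(p_c(d),1-p_c(d))$, there is an integer $M$ such that $\PP_p(\Xi_M\subset S_\infty)=1$.
\end{theorem}

The purpose of this note is to give a simpler proof. Long runs play no role in it, so we obtain Theorem \ref{thm:stretched} with $M=1$. In this form the result is due to Nolin, Tassion and Teixeira \cite{NTT}; only the proof is new.

\begin{theorem}\label{thm:all}
For $d\geq3$ and $p\in(p_c(d),1-p_c(d))$,
\[
\PP_p(S_\infty=\Xi)=1 .
\]
\end{theorem}

\noindent\emph{Remark 1.} Let $p\leq1/2$, and let $C$ be the cluster of $1$s containing the origin. The part of the proof that deals with sequences uses only that
\begin{equation}\label{eq:criterion}
\PP_p(|C|=\infty)>0
\quad\text{and}\quad
\sum_{n\geq1}K^{\sqrt n}\,\PP_p(|C|=n)<\infty\ \text{ for all }K\geq 1.
\end{equation}
It applies to any rooted graph of bounded degree, with the maximal degree in place of $2d$, and shows that \eqref{eq:criterion} implies $S_\infty=\Xi$ with positive probability.

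\medskip

\noindent{\bf 1.2. Comments and an open problem.}
We know of two earlier proofs of Theorem \ref{thm:stretched}. The one in \cite{HLNS} starts from the crossing and uniqueness estimates of \cite{PP} and from percolation in a quarter space. It builds local structures, called outlets, at which a path can change color or gain length. These are linked by a block argument and a comparison with oriented percolation \cite{LSS}, and path lengths are then adjusted to fit the runs. The proof in \cite{NTT} combines Wierman's coupling with a union bound over prefixes. The estimate needed for that union bound comes from a dynamic renormalization, whose seeds record positions in the sequence, together with a propagation result for oriented percolation. That paper also contains a version in slabs and a quantitative bound, which we do not reprove.

Here no block construction or oriented percolation is added to the theorem of Grimmett and Marstrand \cite{GM}. That theorem concerns a single color, and already underlies the estimates quoted in \cite{HLNS}. We search for a given sequence breadth-first, one digit per generation, and ask that the $k$-th generation have more than $k$ vertices. At the first failure, about $k^2/2$ vertices or more have been found, and at most $k$ of them are active. The search can then be killed at a cost $e^{-O(k)}$, which produces a finite cluster of at least that size. For $d\geq3$, such a cluster has probability superexponentially small in $k$. This pays both for the killing and for the $2^k$ choices of the digits.

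Several ingredients are borrowed. The search is a form of Wierman's coupling \cite{W}. Playing a growing set of endpoints against the number of prefixes goes back to \cite{BK}, and is central to \cite{NTT}; see also \cite{CG} for a long-range model in one dimension. Closing a small boundary to create a large finite cluster is a familiar device in the study of isoperimetry of percolation clusters, see \cite{P,H}. Lemma \ref{lem:tail} is a weak form of the bounds in \cite{CCN,KZ}, and its proof uses the slicing idea of \cite{CCN}. Our contribution is the observation that, when the search is organized by generations, this one-color bound controls all sequences at once (Lemmas \ref{lem:thin} and \ref{lem:count}).

\medskip

\noindent\emph{Open problem.} On two-dimensional lattices, $\PP_p(|C|=n)$ decays only exponentially in $\sqrt n$, so \eqref{eq:criterion} fails. Nevertheless, all sequences can be embedded in the close-packed square lattice when both colors are supercritical \cite{KSZ}. Does the conclusion of Remark 1 hold on transitive graphs if the series is only assumed to converge for some $K>1$?

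\section{Proof of Theorem \ref{thm:all}}

\subsection{Preliminaries}

Exchanging the two digits if necessary, we assume that $p_c(d)<p\leq1/2$. We denote the origin by $o$ and its $1$-cluster by $C$, with $C=\emptyset$ if $\omega_o=0$. Intervals are intervals of integers.

\begin{lemma}\label{lem:tail}
There is $c=c(d,p)>0$ such that, for all $n\geq1$,
\[
\PP_p(|C|=n)\leq d\,e^{-cn^{3/5}} .
\]
\end{lemma}

Any exponent larger than $1/2$ would serve. Kesten and Zhang \cite{KZ} proved the sharper bound $\exp(-cn^{(d-1)/d})$ for site percolation above the half-space threshold, which equals $p_c(d)$ by \cite{GM}. A reader who accepts this can go to Section \ref{sec:search}. To show how little is needed, we derive the lemma directly from the following two results. For $F\subset\Z^d$, let $p_c(F)$ be the site percolation threshold of the subgraph induced by $F$.

\begin{itemize}
\item \emph{Grimmett--Marstrand} \cite[Theorem A]{GM}. If $F\subset\Z^d$ is infinite and connected, $p_c(F)<1$ and $p>p_c(d)$, then $p_c(LF+[0,L]^d)<p$ for some integer $L\geq1$.
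\item \emph{Loomis--Whitney} \cite{LW}. For any set of $n$ points of $\Z^d$, the projection along one of the $d$ coordinate axes has at least $n^{(d-1)/d}$ points.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Take the planar wedge
\[
F:=\{(x,y,0,\dots,0)\in\Z^d:\ x\geq0,\ 0\leq y\leq x^{1/15}\}.
\]
Peierls' argument gives $p_c(F)<1$. Indeed, a path of $0$s that cuts across $F$ from $(x,0)$, diagonal steps allowed, has at least $x^{1/15}/2$ vertices. When the $0$s have density $1/16$, such a path exists with probability at most $2^{-x^{1/15}/2}$, which is summable in $x$. Hence, for some $L$, the connected set $W:=LF+[0,L]^d$ percolates at density $p$. Choose $\delta\in(0,1)$ such that each vertex of $[0,L]^d$ starts an infinite self-avoiding $1$-path in $W$ with probability at least $\delta$.

Fix $n$ and let $w:=\lceil 2Ln^{1/15}\rceil$. If such a path starts in $\{0\}^2\times[0,L]^{d-2}$, its first $n+1$ vertices lie in $\Z\times[0,w]\times[0,L]^{d-2}$. Consider the \emph{tube}
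\[
T:=\Z\times[0,2w]\times[0,L]^{d-2}.
\]
Translating in the first two coordinates, and reflecting the second if necessary, we get for every $v\in T$
\begin{equation}\label{eq:tube}
\PP_p(\text{the $1$-cluster of $v$ within $T$ has more than $n$ vertices})\geq\delta .
\end{equation}

Partition $\Z^d$ into translates of $T$, and reveal them one at a time. Start with the tube of $v=o$. At each later step, choose by a fixed rule an unrevealed vertex $v$ adjacent to the $1$-cluster of $o$ in the revealed region, and reveal the tube of $v$. If there is no such vertex, stop: all of $C$ has been found. At each step, given the past, the event in \eqref{eq:tube} occurs for $v$ and its tube with probability at least $\delta$, and it forces $|C|>n$. Therefore
\[
\PP_p(|C|=n,\ C\text{ meets at least $m$ tubes})\leq(1-\delta)^m .
\]
If $|C|=n$, one of the $d$ projections of $C$ has at least $n^{2/3}$ points, since $d\geq3$. By symmetry, at the price of a factor $d$, we may suppose that it is the projection along the first axis. A tube has a cross-section of $O(n^{1/15})$ points, so $C$ then meets at least $c'n^{2/3-1/15}=c'n^{3/5}$ tubes, with $c'=c'(d,p)>0$.
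\end{proof}

\subsection{Construction of the search}\label{sec:search}

We first make the two digits equally likely. Replace each $0$ of $\omega$ by a blank, independently with probability $(1-2p)/(1-p)$. The resulting labels $\sigma_v$ are independent, and equal to $0$, $1$ or blank with probabilities $p$, $p$ and $1-2p$. The cluster $C$ is unchanged, and $\sigma_v=\omega_v$ whenever $\sigma_v$ is not blank. We write $\PP$ for the joint law of $\omega$ and $\sigma$.

Given $\xi\in\Xi$, define the set $U_n$ of vertices \emph{tested} at step $n$ and the set $A_n=A_n(\xi)$ of those \emph{accepted}, by $U_1:=\{o\}$ and
\begin{align*}
A_n&:=\{v\in U_n:\ \sigma_v=\xi_n\},\\
U_{n+1}&:=\{v:\ v\text{ has a neighbor in }A_n\}\setminus(U_1\cup\dots\cup U_n).
\end{align*}
The sets $A_n$ are finite and pairwise disjoint, and if one of them is empty, so are all later ones. Note that $A_1,\dots,A_n$ depend on $\xi$ only through its first $n$ digits.

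\begin{lemma}\label{lem:search}
For every $\xi\in\Xi$:
\begin{itemize}
\item[(i)] given $A_1,\dots,A_n$, the vertices of $U_{n+1}$ are accepted independently, each with probability $p$;
\item[(ii)] the set $\bigcup_n A_n$ has the same law as $C$;
\item[(iii)] if no $A_n$ is empty, there is a self-avoiding path $v_1,v_2,\dots$ with $\omega_{v_n}=\xi_n$ for all $n\geq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
Prescribing $A_1,\dots,A_n$ determines $U_1,\dots,U_{n+1}$, by a rule that does not involve $\xi$, and constrains only the labels in $U_1\cup\dots\cup U_n$. The labels in $U_{n+1}$ thus remain independent, and each equals $\xi_{n+1}$ with probability $p$. This proves (i), also for $n=0$.

It follows that the law of $(A_n)_{n\geq1}$ is the same for all $\xi$. For the sequence $\one:=(1,1,\dots)$, the construction is the usual breadth-first search of $C$, and $\bigcup_nA_n(\one)=C$. This proves (ii).

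Finally, every vertex of $A_{n+1}$ has a neighbor in $A_n$. If none of these finite sets is empty, K\"onig's lemma gives an infinite path with $v_n\in A_n$ for all $n$. It is self-avoiding because the $A_n$ are disjoint, and (iii) follows.
\end{proof}

\subsection{Counting argument}

A search that has accepted many vertices is unlikely to have a small generation.

\begin{lemma}\label{lem:thin}
For every $\xi\in\Xi$ and all $n,k,m\geq1$,
\[
\PP\big(|A_n|\leq k,\ |A_1|+\dots+|A_n|\geq m\big)\leq 2^{2dk}\,\PP_p(m\leq|C|<\infty).
\]
\end{lemma}

\begin{proof}
The event on the left is determined by $A_1,\dots,A_n$, and implies $|U_{n+1}|\leq2dk$. Given this event, Lemma \ref{lem:search}(i) shows that $A_{n+1}=\emptyset$ with probability at least $(1-p)^{2dk}\geq2^{-2dk}$. In that case $\bigcup_jA_j$ is finite and has at least $m$ vertices. We conclude by Lemma \ref{lem:search}(ii).
\end{proof}

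We now treat all sequences together. To give the searches a common start, let $\Xi^{(N)}$ be the set of sequences whose first $N$ digits are $1$, and put
\[
G_N:=\big\{A_n(\xi)\neq\emptyset\text{ for all }n\geq1\text{ and all }\xi\in\Xi^{(N)}\big\}.
\]
This is a countable intersection of events that each depend on finitely many labels.

\begin{lemma}\label{lem:count}
Let $K:=8^{2d+1}$. For every $N\geq1$,
\[
\PP\big(\{|C|=\infty\}\setminus G_N\big)\leq2\sum_{n\geq N}K^{\sqrt n}\,\PP_p(|C|=n).
\]
\end{lemma}

\begin{proof}
Suppose that $|C|=\infty$ and that the search dies out for some $\xi\in\Xi^{(N)}$. Its first $N$ generations are those of $\one$, so they are nonempty. Let $k\geq1$ be the least integer with $|A_{N+k}(\xi)|\leq k$. Since $|A_{N+j}(\xi)|>j$ for $1\leq j<k$, we have
\begin{equation}\label{eq:failure}
|A_{N+k}(\xi)|\leq k
\quad\text{and}\quad
|A_1(\xi)|+\dots+|A_{N+k}(\xi)|\geq N+\tfrac{k(k-1)}2 .
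\end{equation}
For fixed $k$, the event \eqref{eq:failure} depends on $\xi\in\Xi^{(N)}$ only through the $k$ digits $\xi_{N+1},\dots,\xi_{N+k}$. Summing over $k$ and over the $2^k$ values of these digits, we obtain from Lemma \ref{lem:thin}
\begin{align*}
\PP\big(\{|C|=\infty\}\setminus G_N\big)
&\leq\sum_{k\geq1}2^{(2d+1)k}\,\PP_p\Big(N+\tfrac{k(k-1)}2\leq|C|<\infty\Big)\\
&\leq\sum_{n\geq N}\PP_p(|C|=n)\sum_{1\leq k\leq3\sqrt n}2^{(2d+1)k},
\end{align*}
because $k(k-1)/2\leq n$ implies $k\leq1+\sqrt{2n}\leq3\sqrt n$. The inner sum is at most $2K^{\sqrt n}$.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{lem:tail}, the bound in Lemma \ref{lem:count} is the tail of a convergent series. Since $\PP_p(|C|=\infty)>0$, we can fix $N$ with $\PP(G_N)>0$.

Suppose that $G_N$ occurs, and let $\eta\in\Xi$ be arbitrary. Apply Lemma \ref{lem:search}(iii) to the sequence made of $N$ digits $1$ followed by $\eta$. If $v_1,v_2,\dots$ is the resulting path, then $v_N,v_{N+1},\dots$ is an embedding of $\eta$. Thus $S_\infty(\omega)=\Xi$ on $G_N$, and likewise on every lattice translate of $G_N$. The labels are i.i.d., so by ergodicity one of these translates occurs almost surely. This proves Theorem \ref{thm:all}, and with it Theorem \ref{thm:stretched}. \qed

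\end{document}
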